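\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dprod}[1]{\langle#1\rangle}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\defeq}{\overset{\mathrm{def}}{=}}

\title[Conformal minimizers for higher Dirac eigenvalues]{A short proof of the existence of conformal minimizers for higher Dirac eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
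We give a short proof of Martynyuk's criterion for the existence of a metric minimizing the $k$-th positive Dirac eigenvalue in a conformal class, on closed spin surfaces and on locally conformally flat spin manifolds of any dimension. The proof takes the weak limit of a minimizing sequence and counts the lost eigenvalues with the rank--nullity theorem and one partition of unity. It needs no subcritical approximation, sharp Sobolev inequality or gluing construction. As an application, we recover the conformal Dirac spectrum of the two-sphere.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

\subsection{Overview of the problem.}

Throughout, $(M,g,\sigma)$ is a closed connected Riemannian spin manifold of dimension $n\geqslant2$. We list the positive eigenvalues of its Dirac operator, with their complex multiplicities, as $\lambda_1(D_g)\leqslant\lambda_2(D_g)\leqslant\cdots$, and put
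\[
\bar\lambda_k(g)\defeq\lambda_k(D_g)\,\mathrm{Vol}(M,g)^{1/n},\qquad
\Lambda_k(M)\defeq\inf_{\tilde g\in[g]}\bar\lambda_k(\tilde g),\qquad \Lambda_0(M)\defeq0.
\]
The conformal class and the spin structure are omitted from the notation. On $\Sph^n$ they are the standard ones.

The positivity of $\Lambda_1(M)$ goes back to Lott~\cite{Lott} and Ammann~\cite{Am03}. On the two-sphere, B\"ar~\cite{Bar92} proved that $\bar\lambda_1^2\geqslant4\pi$ for every metric. The unit round sphere has $\lambda_1=\lambda_2=1$, so
\begin{equation}\label{eq:Bar}
\Lambda_1(\Sph^2)^2=\Lambda_2(\Sph^2)^2=4\pi,\quad\text{and both infima are attained.}
\end{equation}
Ammann~\cite{Am09} showed that $\Lambda_1(M)$ is attained by a possibly degenerate metric whenever $\Lambda_1(M)<\Lambda_1(\Sph^n)$. Karpukhin, M\'etras and Polterovich~\cite{KMP} described the critical metrics of all the $\bar\lambda_k$ on surfaces in terms of harmonic maps. Existence for arbitrary $k$ is the following theorem of Martynyuk~\cite[Theorems 1.1 and 9.2]{Mar}. Its main case is that of surfaces, which are always locally conformally flat.

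\begin{theorem}\label{thm:main}
Let $M$ be locally conformally flat and let $k\geqslant1$. Suppose that
\begin{equation}\label{eq:gap}
\Lambda_k(M)^n<\Lambda_{l_0}(M)^n+\Lambda_{l_1}(\Sph^n)^n+\dots+\Lambda_{l_r}(\Sph^n)^n
\end{equation}
for every decomposition $k=l_0+\dots+l_r$ in which
\begin{itemize}
\item $0\leqslant l_0<k$, and $\Lambda_{l_0}(M)$ is attained if $l_0>0$;
\item $l_i\geqslant1$ and $\Lambda_{l_i}(\Sph^n)$ is attained, for $1\leqslant i\leqslant r$.
\end{itemize}
Then there are H\"older continuous spinor fields $\varphi_1,\dots,\varphi_d$ and a function $\beta\geqslant0$ with
\[
\beta^{n-1}=\sum_{i=1}^d\abs{\varphi_i}^2,\qquad \norm{\beta}_{L^n}=1,\qquad D_g\varphi_i=\Lambda_k(M)\,\beta\varphi_i,
\]
and the generalized metric $g_{\min}=\beta^2g$ has $\bar\lambda_k(g_{\min})=\Lambda_k(M)$.

If $M$ is a surface of genus $\gamma$, then the $\varphi_i$ are smooth, the set $\mathrm{Sing}(g_{\min})=\beta^{-1}(0)$ is finite, and
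\[
\#\,\mathrm{Sing}(g_{\min})\leqslant\gamma-2+\lceil k/2\rceil<\gamma-1+\frac k2.
\]
\end{theorem}

The bound stated in~\cite{Mar} is $\gamma-1+k/2$. The proof given there, the only one we know of, adapts the method of Humbert, Petrides and Premoselli~\cite{HPP}. It solves subcritical problems by means of Ekeland's principle and one-sided derivatives of eigenvalues. It then uses an almost sharp Sobolev inequality to show that the solutions converge strongly outside a finite set. It also relies on a gluing inequality and, for the bound on the singular set, on the values of all the $\Lambda_k(\Sph^2)$.

Our purpose is to prove Theorem~\ref{thm:main} without any of these steps. Let $\beta_j^2g$ be a minimizing sequence, scaled so that $\lambda_k=1$, and let $\beta$ be a weak limit of the $\beta_j$. We use two observations.
\begin{enumerate}
\item Weak limits of eigenspinors solve the eigenvalue equation of $\beta$. If $\beta$ has only $l<k$ eigenvalues in $(0,1]$, then by rank--nullity some $k-l$ independent combinations of the first $k$ eigenspinors tend to zero in $L^2$, modulo harmonic spinors.
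\item On these combinations, localizing by a fixed partition of unity costs nothing in the limit. Each piece is a test spinor on the sphere, so the lost eigenvalues force atoms of a definite size in the limit of the volume measures.
\end{enumerate}
We never need strong convergence of the conformal factors, even locally.

Several ingredients are borrowed. The minimax formula is the one used in~\cite{Mar}. Birman--Schwinger operators and the normalization $\lambda_k=1$ appear in the work of Frank, Gontier and Lewin~\cite{FGL} on the analogous problem for $-\Delta$ on $\mathbb R^n$; see also~\cite{LZ}. These authors treat arbitrary optimizing sequences by a full bubble decomposition, which we avoid. Recording a loss of compactness by atoms is Lions' idea~\cite{Lions}; see~\cite{Vin} for a recent use with Laplace eigenvalues. Our localization identity is a version of the IMS formula~\cite[Section 3.1]{CFKS}. Other sources are credited where they are used.

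The remaining two theorems in the introduction of~\cite{Mar} follow with little extra work.

\begin{theorem}\label{thm:sphere}
For every $k\geqslant1$ we have $\Lambda_k(\Sph^2)^2=4\pi\lceil k/2\rceil$.
\end{theorem}

\begin{theorem}\label{thm:strict}
If $M$ is a surface, then $\Lambda_k(M)<\Lambda_{k+2}(M)$ for every $k\geqslant1$.
\end{theorem}

\subsection{Organization of the article.}
Section~\ref{sec:aux} contains the linear theory. Section~\ref{sec:var} describes a minimizer, assuming that there is one. Section~\ref{sec:min} produces the minimizer and completes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:sphere} and~\ref{thm:strict} are derived in Section~\ref{sec:app}, on which the earlier sections do not depend.

\subsection{Notations.}
We write $D=D_g$ and $\norm{\cdot}_s$ for the $L^s$ norm. Unless otherwise indicated, integrals are over $M$ with respect to $dv_g$. Hermitian products are linear in the first argument. We set
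\[
p=\frac{2n}{n+1},\qquad p'=\frac{2n}{n-1}.
\]
Then $W^{1,p}$ embeds continuously in $L^{p'}$ and compactly in $L^2$. Besides the Sobolev embeddings and Schauder estimates, we use three standard facts about $D$.
\begin{itemize}
\item[(F1)] Let $\Pi$ be the $L^2$-orthogonal projection onto $\ker D$. The Green operator $G$, defined by $DG=GD=\Id-\Pi$ and $G\Pi=0$, is symmetric and is bounded from $L^s$ to $W^{1,s}$ for $1<s<\infty$.
\item[(F2)] For smooth $f>0$, under the usual isometric identification of spinor bundles, $D_{f^2g}(f^{-(n-1)/2}\varphi)=f^{-(n+1)/2}D\varphi$; see~\cite{Hit}.
\item[(F3)] The zero set of a nonzero element of $\ker D$ has measure zero~\cite{Bar97}. On a surface this is elementary, since the two components are holomorphic and antiholomorphic.
\end{itemize}

\subsection{Setting for the problem.}
A \emph{weight} is a nonnegative function $\beta\in L^n(M)$. With the conventions $0/0=0$ and $c/0=\infty$ for $c>0$, let
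\[
\mathcal D_\beta\defeq\Big\{\varphi\in W^{1,p}:\int\frac{\abs{D\varphi}^2}{\beta}<\infty\Big\},\qquad
Q_\beta(\varphi)\defeq\int\dprod{D\varphi,\varphi}-\int\frac{\abs{D\varphi}^2}{\beta}.
\]
Thus $Q_\beta$ is a Hermitian form on $\mathcal D_\beta$.

\begin{definition}
For a nonzero weight $\beta$, the generalized eigenvalue $\lambda_k(\beta)\in(0,\infty]$ is given by
\begin{equation}\label{eq:minimax}
\lambda_k(\beta)^{-1}=\sup_E\ \min_{\varphi\in E\setminus\{0\}}\frac{\int\dprod{D\varphi,\varphi}}{\int\abs{D\varphi}^2/\beta},
\end{equation}
where $E$ runs over the $k$-dimensional subspaces of $\mathcal D_\beta$ with $E\cap\ker D=\{0\}$. We put
\[
\bar\lambda_k(\beta^2g)\defeq\lambda_k(\beta)\norm{\beta}_n,\qquad N(\beta)\defeq\#\{k:\lambda_k(\beta)\leqslant1\},\qquad N(0)\defeq0.
\]
We say that $\Lambda_k(M)$ is attained if it equals $\bar\lambda_k(\beta^2g)$ for some nonzero weight $\beta$. After scaling, such a weight satisfies $\lambda_k(\beta)=1$ and $\norm\beta_n=\Lambda_k(M)$, and we then call it a normalized minimizer for $\Lambda_k(M)$.
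\end{definition}

\begin{remark}
In~\cite{Mar} the test spinors lie in $H^1$. This gives the same $\lambda_k(\beta)$ for bounded $\beta$, because then $\mathcal D_\beta\subset H^1$, and never gives a smaller value. Minimizers are continuous by Proposition~\ref{prop:EL}, so the word ``attained'' has the same meaning in both papers.
\end{remark}

\section{Auxiliary results.}\label{sec:aux}

\subsection{Existence of eigenspinors.}
The spectral theory of a weight reduces to that of a compact operator.

\begin{lemma}\label{lem:BS}
Let $\beta$ be a nonzero weight.
\begin{enumerate}
\item The finite $\lambda_k(\beta)$ are the positive eigenvalues, with multiplicity, of the problem $D\varphi=\lambda\beta\varphi$, $\varphi\in W^{1,p}$. The eigenspinors can be chosen orthonormal for $\int\beta\dprod{\cdot,\cdot}$, and $N(\beta)<\infty$.
\item For every $k\geqslant1$ we have $\lambda_k(\beta)\norm\beta_n\geqslant\Lambda_k(M)>0$.
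\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection of $L^2$ onto $(\sqrt\beta\ker D)^\perp$, and consider the Birman--Schwinger operator
\[
T_\beta\defeq P\sqrt\beta\,G\sqrt\beta\,P.
\]
Multiplication by $\sqrt\beta\in L^{2n}$ maps $L^2$ to $L^p$ and $L^{p'}$ to $L^2$, while $G$ maps $L^p$ to $L^{p'}$. Hence $T_\beta$ is self-adjoint on $L^2$, and $\norm{T_\beta}\leqslant C\norm\beta_n$. The map $\beta\mapsto\sqrt\beta$ is continuous from $L^n$ to $L^{2n}$, and $\dim(\sqrt\beta\ker D)=\dim\ker D$ by (F3). So $P$ and $T_\beta$ depend continuously, in operator norm, on the nonzero weight $\beta$. By Rellich's theorem $T_\beta$ is compact for bounded $\beta$, and therefore for all $\beta$.

The substitution $D\varphi=\sqrt\beta\,w$ identifies $\mathcal D_\beta/\ker D$ with the space of all $w\in\operatorname{Ran}P$ that vanish on $\{\beta=0\}$. This closed infinite-dimensional space contains $\operatorname{Ran}T_\beta$, and the quotient in~\eqref{eq:minimax} becomes the Rayleigh quotient of $T_\beta$. Thus the numbers $\lambda_k(\beta)^{-1}$ are the positive eigenvalues of $T_\beta$ in decreasing order, completed by zeros if necessary.

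If $D\varphi=\lambda\beta\varphi$ with $\lambda>0$, then $w=\sqrt\beta\varphi$ satisfies $Pw=w$ and $\lambda T_\beta w=w$. If moreover $w=0$, then $\varphi\in\ker D$, and $\varphi=0$ by (F3). Conversely, if $\lambda T_\beta w=w$, then $w=\sqrt\beta\varphi$ with $\varphi=\lambda G(\sqrt\beta w)+\kappa$ for some $\kappa\in\ker D$, and $D\varphi=\lambda\beta\varphi$. This proves (1).

For smooth positive $\beta$, part (1) and (F2) give $\lambda_k(\beta)=\lambda_k(D_{\beta^2g})$. Hence $\Lambda_k(M)\geqslant1/C$, and $\lambda_k(\beta)^{-1}\leqslant\norm\beta_n/\Lambda_k(M)$ for these $\beta$. The last inequality extends to all nonzero weights by density and continuity.
\end{proof}

By a \emph{conformal ball} we mean an open subset of $M$ that is conformally diffeomorphic to a Euclidean ball.

\begin{lemma}\label{lem:test}
Suppose that $Q_\beta$ is positive definite on a subspace $E\subset\mathcal D_\beta$ of dimension $l\geqslant1$. Then $\norm\beta_n>\Lambda_l(M)$. If the elements of $E$ have compact support in a conformal ball $B$, then also $\norm\beta_{L^n(B)}>\Lambda_l(\Sph^n)$.
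\end{lemma}

\begin{proof}
Formula~\eqref{eq:minimax} gives $\lambda_l(\beta)<1$, so the first claim follows from Lemma~\ref{lem:BS}. By (F2), both $Q_\beta(\varphi)$ and $\int\beta^n$ are unchanged under
\[
(g,\beta,\varphi)\mapsto(f^2g,\ f^{-1}\beta,\ f^{-(n-1)/2}\varphi).
\]
A ball has only one spin structure, so we may regard $B$ as a ball in $\Sph^n$. Extend $\beta|_B$ and the elements of $E$ by zero, and apply the first claim on $\Sph^n$.
\end{proof}

\subsection{Regularity.}
The next lemma is a standard one of Brezis--Kato type~\cite{BK}. We include its proof, with the same truncation as in~\cite[Lemma 2.2]{Mar}.

\begin{lemma}\label{lem:reg}
If $\beta$ is a weight and $\varphi\in W^{1,p}$ solves $D\varphi=\beta\varphi$, then $\varphi\in L^q$ for all $q<\infty$.
\end{lemma}

\begin{proof}
Fix $q>p'$ and let $\beta_R=\beta\,\mathbf 1_{\{\abs\varphi>R\}}$. Since $(\beta-\beta_R)\varphi\in L^n$, we have
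\[
\varphi-G(\beta_R\varphi)=G\big((\beta-\beta_R)\varphi\big)+\Pi\varphi\in W^{1,n}\subset L^q.
\]
By (F1) and the H\"older and Sobolev inequalities, the operator $\phi\mapsto G(\beta_R\phi)$ has norm at most $C_q\norm{\beta_R}_n$ on both $L^{p'}$ and $L^q$. This is less than $1$ for large $R$. Then $\Id-G\beta_R$ is invertible on $L^q$ and injective on $L^{p'}$, so $\varphi\in L^q$.
\end{proof}

\section{Variational theory for generalized eigenvalues.}\label{sec:var}

\subsection{The Euler--Lagrange equation.}
As in~\cite{Nad,EI,KMP}, we consider the convex hull of the squared lengths of eigenspinors. Its element of least norm singles out one variation, and this is the only variation we need.

\begin{proposition}\label{prop:EL}
Let $\beta$ be a normalized minimizer for $\Lambda_k(M)$. Let $E_<$ be the span of its eigenspinors with eigenvalues in $(0,1)$, and let $E$ be a subspace of $\ker(D-\beta)$ with $\dim E_<+\dim E\geqslant k$, for instance the whole of $\ker(D-\beta)$. Then
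\[
\beta^{n-1}=\abs{\varphi_1}^2+\dots+\abs{\varphi_d}^2\quad\text{for some }\varphi_1,\dots,\varphi_d\in E.
\]
Moreover, $\beta$ and all elements of $\ker(D-\beta)$ are H\"older continuous, and smooth if $n=2$.
\end{proposition}

\begin{proof}
Since $\dim E_<<k$, we have $E\neq\{0\}$. The convex hull $\mathcal C$ of
\[
\Big\{\abs\varphi^2:\varphi\in E,\ \int\beta\abs\varphi^2=1\Big\}
\]
is a compact subset of a finite-dimensional subspace of $L^{n/(n-1)}(M)$. Let $\rho\in\mathcal C$ have least norm, and let $b$ be the positive multiple of $\rho^{1/(n-1)}$ with $\norm b_n=\norm\beta_n$. It suffices to show that $b=\beta$.

Suppose not. The minimality of $\rho$ and the equality case of H\"older's inequality give, for every $\rho'\in\mathcal C$,
\[
\int b\rho'\geqslant\int b\rho=\norm\beta_n\norm\rho_{n/(n-1)}>\int\beta\rho=1=\int\beta\rho'.
\]
Therefore
\begin{equation}\label{eq:better}
\int(b-\beta)\abs\xi^2>0\quad\text{for all }\xi\in E\setminus\{0\}.
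\end{equation}
For small $t\geqslant0$ let $\beta_t=(1-t)\beta+tb$, so that $\norm{\beta_t}_n\leqslant\Lambda_k(M)$. By (F3), for each $\xi\in E_<\oplus E$ there is a unique $\xi_t\in\xi+\ker D$ with $\beta_t\xi_t\perp\ker D$. It is linear in $\xi$ and smooth in $t$, and $\xi_0=\xi$. Consider the Hermitian forms
\[
q_t(\xi)\defeq Q_{\beta_t}\big(G(\beta_t\xi_t)\big)=\int\dprod{\beta_t\xi_t,G(\beta_t\xi_t)}-\int\beta_t\abs{\xi_t}^2.
\]
If $\xi$ has eigenvalue $\lambda$, then $G(\beta\xi)=\lambda^{-1}(\xi-\Pi\xi)$. So $q_0$ is positive definite on $E_<$ and has null space $E$. Let a dot denote the derivative at $t=0$. Since $(b-\beta)\xi+\beta\dot\xi\perp\ker D$, for $\xi\in E$ we get
\[
\dot q(\xi)=2\operatorname{Re}\int\dprod{(b-\beta)\xi+\beta\dot\xi,\xi}-\int(b-\beta)\abs\xi^2-2\operatorname{Re}\int\beta\dprod{\dot\xi,\xi}=\int(b-\beta)\abs\xi^2.
\]
By~\eqref{eq:better}, there are constants $c,C>0$ such that for $\xi=\xi'+\xi''\in E_<\oplus E$,
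\[
q_t(\xi)\geqslant c\norm{\xi'}_2^2+ct\norm{\xi''}_2^2-Ct\norm{\xi'}_2\norm\xi_2-Ct^2\norm\xi_2^2.
\]
Thus $q_t$ is positive definite for small $t>0$. Lemma~\ref{lem:test} gives $\norm{\beta_t}_n>\Lambda_k(M)$, a contradiction.

The formula for $\beta$ and Lemma~\ref{lem:reg} now show that $\beta\in L^q$ for all $q<\infty$. Hence every element of $\ker(D-\beta)$ lies in $W^{1,q}$ for all $q<\infty$ and is H\"older continuous, and so is $\beta$. For $n=2$ the system $D\varphi_i=(\sum_j\abs{\varphi_j}^2)\varphi_i$ is polynomial, and Schauder estimates give smoothness.
\end{proof}

\subsection{The nodal set of minimizers.}
As in~\cite{Am09,Mar}, the zeros are counted by the Gauss--Bonnet formula. Subharmonicity lets us do this without knowing in advance that they are isolated.

\begin{proposition}\label{prop:nodal}
If $M$ is a surface of genus $\gamma$ and $\beta$ is a normalized minimizer for $\Lambda_k(M)$, then
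\[
\#\,\beta^{-1}(0)\leqslant\gamma-1+\frac{\Lambda_k(M)^2}{4\pi}.
\]
\end{proposition}

\begin{proof}
Write $\beta=\sum_i\abs{\varphi_i}^2$ as in Proposition~\ref{prop:EL}. In a complex coordinate with $g=e^{2\omega}\abs{dz}^2$, a spinor is a pair $(u,\bar v)$, where $u$ and $v$ are coefficients of $\sqrt{dz}$. Its squared length is $e^{-\omega}(\abs u^2+\abs v^2)$, and $D(u,\bar v)=2e^{-\omega}(\partial\bar v,-\bar\partial u)$, where $\partial=\partial/\partial z$. Let $\varphi_i=(u_i,\bar v_i)$ and put
\[
F=(u_1,v_1,\dots,u_d,v_d),\qquad F^*=(-\bar v_1,\bar u_1,\dots,-\bar v_d,\bar u_d),\qquad\theta=e^\omega\beta=\abs F^2.
\]
Then $F^*\perp F$, and the equations $D\varphi_i=\beta\varphi_i$ give
\begin{equation}\label{eq:F}
2\bar\partial F=\theta F^*,\qquad 4\partial\bar\partial F=2(\partial\theta)F^*-\theta^2F.
\end{equation}
It follows that $\partial\theta=\dprod{\partial F,F}$ and $4\partial\bar\partial\theta=4\abs{\partial F}^2-\theta^3$. Writing $\perp$ for the component orthogonal to $F$, we obtain on $\{\beta>0\}$
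\begin{equation}\label{eq:log}
4\partial\bar\partial\log\theta+\theta^2=\frac{4\abs{(\partial F)^\perp}^2}{\abs F^2}\geqslant0.
\end{equation}
Equivalently, $\Delta_g\log\beta+\beta^2-K_g\geqslant0$ there, where $\Delta_g=\operatorname{div}\nabla$ and $K_g$ is the Gauss curvature.

On a coordinate disc choose a smooth $h$ with $\Delta_gh=\beta^2-K_g$. The function $\log\beta+h$ is upper semicontinuous and satisfies the local sub-mean value inequality at every point, trivially so at the zeros of $\beta$. It is therefore subharmonic, hence either locally integrable or identically $-\infty$. The second case is excluded because $M$ is connected and $\beta\not\equiv0$. Consequently the distribution
\[
\nu\defeq\Delta_g\log\beta+\beta^2-K_g
\]
is a nonnegative measure on $M$. By Gauss--Bonnet its mass is $\Lambda_k(M)^2+4\pi(\gamma-1)$.

At a zero $z=0$ of the smooth nonnegative function $\beta$ we have $\log\beta\leqslant2\log\abs z+C$. If $m(r)$ is the mean of $\log\beta$ over $\{\abs z=r\}$, Jensen's formula gives
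\[
\nu(\{0\})=2\pi\lim_{r\to0}\frac{m(r)}{\log r}\geqslant4\pi.
\]
The proposition follows.
\end{proof}

\section{Minimization of eigenvalues.}\label{sec:min}

From now on $M$ is locally conformally flat.

\subsection{Counting eigenvalues in a weak limit.}
The following proposition is the main step. The sequence in it need not be minimizing.

\begin{proposition}\label{prop:count}
Let $\beta_j$ be weights with $N(\beta_j)\geqslant k$. Suppose that $\beta_j\rightharpoonup\beta$ weakly in $L^n$ and that $\beta_j^n\,dv_g\rightharpoonup\mu$ as measures. Then there are a decomposition $k=l_0+\dots+l_r$, with $r\geqslant0$, $l_0\geqslant0$ and $l_1,\dots,l_r\geqslant1$, and distinct points $x_1,\dots,x_r\in M$, such that
\[
N(\beta)\geqslant l_0\qquad\text{and}\qquad\mu(\{x_i\})\geqslant\Lambda_{l_i}(\Sph^n)^n\quad(1\leqslant i\leqslant r).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: rank and nullity.} For $1\leqslant i\leqslant k$ let $\lambda_{i,j}=\lambda_i(\beta_j)$. By Lemma~\ref{lem:BS} these numbers lie in a fixed interval $[c,1]$ with $c>0$, and we can choose corresponding eigenspinors with $\int\beta_j\dprod{\varphi_{i,j},\varphi_{i',j}}=\lambda_{i,j}^{-2}\delta_{ii'}$. Define linear maps
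\[
\psi_j\colon\mathbb C^k\to W^{1,p},\qquad\psi_j(a)=(\Id-\Pi)\sum_ia_i\varphi_{i,j}.
\]
They satisfy
\begin{equation}\label{eq:norm}
\int\frac{\abs{D\psi_j(a)}^2}{\beta_j}=\abs a^2,\qquad\int\dprod{D\psi_j(a),\psi_j(a)}=\sum_i\frac{\abs{a_i}^2}{\lambda_{i,j}}\geqslant\abs a^2.
\end{equation}
H\"older's inequality gives $\norm{D\psi_j(a)}_p^2\leqslant\norm{\beta_j}_n\abs a^2$, so $\psi_j(a)=GD\psi_j(a)$ is bounded in $W^{1,p}$. Along a subsequence, $\lambda_{i,j}\to\lambda_i\in(0,1]$, and $\psi_j(a)\to\psi(a)$ weakly in $W^{1,p}$ and strongly in $L^2$, for a linear map $\psi$. Let $l_0$ be the rank of $\psi$. We claim that $l_0\leqslant N(\beta)$.

If $\beta=0$, then $\norm{D\psi_j(a)}_1^2\leqslant\abs a^2\int\beta_j\to0$, so $\psi=0$. Suppose that $\beta\neq0$. The integrals $\int\beta_j\abs{\varphi_{i,j}}^2$ are bounded. So are the integrals $\int\beta_j\abs{\psi_j(a)}^2\leqslant\norm{\beta_j}_n\norm{\psi_j(a)}_{p'}^2$, and hence so are the $\int\beta_j\abs{\Pi\varphi_{i,j}}^2$. On the finite-dimensional space $\ker D$, the forms $\int\beta_j\abs\cdot^2$ converge to a form that is positive definite by (F3). Thus $\Pi\varphi_{i,j}$ is bounded, and along a further subsequence $\varphi_{i,j}$ converges in $L^2$ to some $\varphi_i\in W^{1,p}$. Since $\beta_j\rightharpoonup\beta$ in $L^2$, we get $D\varphi_i=\lambda_i\beta\varphi_i$. By Lemma~\ref{lem:BS} the $\varphi_i$ span a space of dimension at most $N(\beta)$, which proves the claim.

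We now have a space $Y=\ker\psi$ of dimension $k-l_0$ such that
\begin{equation}\label{eq:null}
\norm{\psi_j(a)}_2=o(1)\abs a\quad\text{uniformly for }a\in Y.
\end{equation}

\emph{Step 2: localization.} For $x\in M$, let $l(x)$ be the largest $l\in\{0,\dots,k\}$ with $\Lambda_l(\Sph^n)^n\leqslant\mu(\{x\})$. If $l(x)=k$ for some $x$, the decomposition $k=0+k$ proves the proposition. Otherwise every $x$ lies in a conformal ball $B_x$ so small that $\mu(\overline{B_x})<\Lambda_{l(x)+1}(\Sph^n)^n$. Choose distinct points $x_1,\dots,x_s$ whose balls cover $M$, and real functions $\chi_i\in C_c^\infty(B_{x_i})$ with $\sum_i\chi_i^2=1$.

Since $\limsup_j\int_{B_x}\beta_j^n\leqslant\mu(\overline{B_x})$, we can fix $\varepsilon>0$ so that the weights $b_j=(1+\varepsilon)\beta_j+\varepsilon$ satisfy
\begin{equation}\label{eq:small}
\norm{b_j}_{L^n(B_{x_i})}<\Lambda_{l(x_i)+1}(\Sph^n)\quad\text{for all $i$ and all large $j$.}
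\end{equation}
For any spinor $\phi$ we have $D(\chi_i\phi)=\chi_iD\phi+\nabla\chi_i\cdot\phi$. As $\sum_i\chi_i\nabla\chi_i=0$, the cross terms cancel in the sums
\[
\sum_i\dprod{D(\chi_i\phi),\chi_i\phi}=\dprod{D\phi,\phi},\qquad
\sum_i\abs{D(\chi_i\phi)}^2=\abs{D\phi}^2+\sum_i\abs{\nabla\chi_i}^2\abs\phi^2.
\]
Together with~\eqref{eq:norm}, these identities give
\[
\sum_iQ_{b_j}\big(\chi_i\psi_j(a)\big)\geqslant\abs a^2-\frac{\abs a^2}{1+\varepsilon}-\frac C\varepsilon\norm{\psi_j(a)}_2^2,
\]
where $C$ depends only on the $\chi_i$. Fix a large $j$. By~\eqref{eq:null}, the sum on the left is positive definite on $Y$.

By~\eqref{eq:small} and Lemma~\ref{lem:test}, the $i$-th summand is not positive definite on any subspace of dimension $l(x_i)+1$. It is therefore nonpositive on a subspace of $Y$ of codimension at most $l(x_i)$. These $s$ subspaces have zero intersection, so
\[
k-l_0=\dim Y\leqslant\sum_il(x_i).
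\]
Choose integers $0\leqslant l_i\leqslant l(x_i)$ with sum $k-l_0$, and discard the points with $l_i=0$. Since $\Lambda_l(\Sph^n)$ is nondecreasing in $l$, this is the required decomposition.
\end{proof}

\subsection{Existence of a minimizer.}
We use Hersch's lemma~\cite{Her,LY}: any smooth positive measure on $\Sph^n\subset\mathbb R^{n+1}$ can be moved by an orientation-preserving conformal diffeomorphism to a measure with barycenter $0$.

\begin{theorem}\label{thm:dec}
For every $k\geqslant1$ there is a decomposition $k=l_0+\dots+l_r$, with $r\geqslant0$, $l_0\geqslant0$ and $l_1,\dots,l_r\geqslant1$, such that
\begin{equation}\label{eq:dec}
\Lambda_k(M)^n\geqslant\Lambda_{l_0}(M)^n+\sum_{i=1}^r\Lambda_{l_i}(\Sph^n)^n
\end{equation}
and every invariant of nonzero index on the right is attained.
\end{theorem}

\begin{proof}
We argue by induction on $k$, and for each $k$ we treat $\Sph^n$ before the other manifolds. Take smooth $\beta_j>0$ with $\lambda_k(\beta_j)=1$ and $\norm{\beta_j}_n\to\Lambda_k(M)$. If $M=\Sph^n$, we use Hersch's lemma to replace each metric $\beta_j^2g$ by an isometric one whose volume measure has barycenter $0$. Pass to a subsequence with limits $\beta$ and $\mu$, and apply Proposition~\ref{prop:count}.

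Weak lower semicontinuity gives $\int\eta\beta^n\leqslant\int\eta\,d\mu$ for every continuous $\eta\geqslant0$. So $\mu$ dominates the atomless measure $\beta^ndv_g$, and
\[
\Lambda_k(M)^n=\mu(M)\geqslant\norm\beta_n^n+\sum_{i=1}^r\mu(\{x_i\}).
\]
Since $N(\beta)\geqslant l_0$, Lemma~\ref{lem:BS} gives $\norm\beta_n\geqslant\Lambda_{l_0}(M)$. This proves~\eqref{eq:dec}, and it remains to arrange that the terms are attained.

If $l_0=k$, then $\lambda_k(\beta)\leqslant1$ and $\norm\beta_n\leqslant\Lambda_k(M)$, so $\beta$ attains $\Lambda_k(M)$ and we are done. Let $l_0<k$. If $M=\Sph^n$, then no $l_i$ equals $k$: otherwise the whole mass of $\mu$ would sit at $x_i$, whereas $\mu$ has barycenter $0$. In all cases, then, the theorem is already known for each nonzero term on the right of~\eqref{eq:dec}. Replacing each of these terms by its own decomposition completes the induction.
\end{proof}

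\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the decomposition given by Theorem~\ref{thm:dec}. If $l_0<k$, then~\eqref{eq:dec} contradicts~\eqref{eq:gap}. So $l_0=k$ and $\Lambda_k(M)$ is attained. Apply Proposition~\ref{prop:EL} to a normalized minimizer, and then divide $\beta$ by $\Lambda_k(M)$ and each $\varphi_i$ by $\Lambda_k(M)^{(n-1)/2}$. This gives the stated equations and regularity.

Now let $n=2$. By~\eqref{eq:Bar}, hypothesis~\eqref{eq:gap} applies to a decomposition with $l_0=0$, $r=\lceil k/2\rceil$ and $l_1,\dots,l_r\in\{1,2\}$. Hence $\Lambda_k(M)^2<4\pi\lceil k/2\rceil$. By Proposition~\ref{prop:nodal}, the number of zeros of $\beta$ is strictly less than the integer $\gamma-1+\lceil k/2\rceil$.
\end{proof}

\section{Applications.}\label{sec:app}

We derive Theorems~\ref{thm:sphere} and~\ref{thm:strict} from the same three ingredients as in~\cite{Mar}: an inequality of Aubin type, a gap obtained from eigenspinors that vanish at a point, and the quantization of energy for harmonic spheres.

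\subsection{An inequality of Aubin type.}

\begin{proposition}\label{prop:Aubin}
For $l\geqslant0$ and $m\geqslant1$ we have $\Lambda_{l+m}(M)^n\leqslant\Lambda_l(M)^n+\Lambda_m(\Sph^n)^n$.
\end{proposition}

\begin{proof}
For $l\geqslant1$, take a smooth $\beta>0$ with $\lambda_l(\beta)<1$ and with $\norm\beta_n$ arbitrarily close to $\Lambda_l(M)$. The form $Q_\beta$ is continuous on $H^1$ and positive definite on the span of the first $l$ eigenspinors. Since $n\geqslant2$, smooth spinors vanishing near a given point are dense in $H^1$. So $Q_\beta$ is positive definite on an $l$-dimensional space of spinors that vanish on some conformal ball $B$. For $l=0$, take $\beta=0$, the zero space and any $B$.

In the same way we find a weight $\beta'$ on $\Sph^n$, with norm close to $\Lambda_m(\Sph^n)$, such that $Q_{\beta'}$ is positive definite on an $m$-dimensional space of spinors compactly supported in a round ball $B'$. Identify $B'$ conformally with $B$ as in Lemma~\ref{lem:test}, and use the weight equal to $\beta'$ on $B$ and to $\beta$ elsewhere. The two spaces have disjoint supports, so Lemma~\ref{lem:test} applies to their direct sum.
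\end{proof}

\begin{remark}
It follows that~\eqref{eq:dec} is an equality and that $\Lambda_k(M)^n=\Lambda_{l_0}(M)^n+\Lambda_{k-l_0}(\Sph^n)^n$. This recovers~\cite[Theorem 9.1]{Mar}.
\end{remark}

\subsection{Conformal eigenvalues of the two-sphere.}

\begin{lemma}\label{lem:strict}
If $M$ is a surface, $k\geqslant1$ and $\Lambda_{k+2}(M)$ is attained, then $\Lambda_k(M)<\Lambda_{k+2}(M)$.
\end{lemma}

\begin{proof}
Otherwise a normalized minimizer $\beta$ for $\Lambda_{k+2}(M)$ is also one for $\Lambda_k(M)$. Choose $x$ with $\beta(x)>0$. The elements of $\ker(D-\beta)$ that vanish at $x$ form a subspace $E$ of codimension at most $2$, so $\dim E_<+\dim E\geqslant N(\beta)-2\geqslant k$. Proposition~\ref{prop:EL} then gives $\beta(x)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:quant}
If $\Lambda_k(\Sph^2)$ is attained, then $\Lambda_k(\Sph^2)^2\in4\pi\mathbb Z$.
\end{lemma}

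\begin{proof}
We use two classical results. First, a harmonic map of finite energy from a punctured disc to a closed manifold extends smoothly across the puncture~\cite{SU}. Second, if $\Psi\colon\Sph^2\to\mathbb{CP}^m$ is harmonic, with local lifts $F$, then
\[
E''(\Psi)\defeq\int_{\Sph^2}\frac{4\abs{(\bar\partial F)^\perp}^2}{\abs F^2}\,dx\,dy\in4\pi\mathbb Z.
\]
Indeed, a nonconstant $\Psi$ belongs to the Frenet frame of a holomorphic curve~\cite{EW}, and $E''(\Psi)/4\pi$ is zero or the degree of one of its osculating curves~\cite[Section 3]{BJRW}.

Take a normalized minimizer $\beta$ and keep the notation of the proof of Proposition~\ref{prop:nodal}. Following~\cite{KMP}, consider the map $\Psi=[F]$ to $\mathbb{CP}^{2d-1}$, which is well defined outside the finite set $\beta^{-1}(0)$. By~\eqref{eq:F} and the identity $\partial\theta=\dprod{\partial F,F}$,
\[
\big(\partial(\bar\partial F)^\perp\big)^\perp=\frac{\dprod{\partial F,F}}{\abs F^2}\,(\bar\partial F)^\perp,\qquad\frac{4\abs{(\bar\partial F)^\perp}^2}{\abs F^2}=\theta^2.
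\]
The first identity is the harmonic map equation. The second gives $E''(\Psi)=\int\beta^2=\Lambda_k(\Sph^2)^2$. The other part of the energy is the integral of~\eqref{eq:log}, which is at most $\nu(\Sph^2)<\infty$. So $\Psi$ extends to a harmonic sphere, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The upper bound follows from~\eqref{eq:Bar} and Proposition~\ref{prop:Aubin}. We prove the lower bound by induction, starting from~\eqref{eq:Bar}. Let $k\geqslant3$. If $\Lambda_k(\Sph^2)$ is not attained, then all indices in Theorem~\ref{thm:dec} are less than $k$, and
\[
\Lambda_k(\Sph^2)^2\geqslant4\pi\sum_{i=0}^r\lceil l_i/2\rceil\geqslant4\pi\lceil k/2\rceil.
\]
If it is attained, then by Lemmas~\ref{lem:strict} and~\ref{lem:quant} the number $\Lambda_k(\Sph^2)^2/4\pi$ is an integer greater than $\Lambda_{k-2}(\Sph^2)^2/4\pi=\lceil k/2\rceil-1$.
\end{proof}

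\subsection{Conformal eigenvalues of a surface.}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
By Lemma~\ref{lem:strict} we may assume that $\Lambda_{k+2}(M)$ is not attained. Theorems~\ref{thm:dec} and~\ref{thm:sphere} then give $l_0<k+2$ with
\[
\Lambda_{k+2}(M)^2\geqslant\Lambda_{l_0}(M)^2+4\pi\lceil(k+2-l_0)/2\rceil.
\]
The right-hand side is at least $\Lambda_k(M)^2+4\pi$. This is clear if $l_0\geqslant k$, and it follows from Proposition~\ref{prop:Aubin} and Theorem~\ref{thm:sphere} if $l_0<k$.
\end{proof}

\begin{thebibliography}{BJRW88}

\bibitem[Amm03]{Am03} B.~Ammann, \emph{A spin-conformal lower bound of the first positive Dirac eigenvalue}, Differential Geom. Appl. 18 (2003), 21--32.

\bibitem[Amm09]{Am09} B.~Ammann, \emph{The smallest Dirac eigenvalue in a spin-conformal class and cmc-immersions}, Comm. Anal. Geom. 17 (2009), 429--479.

\bibitem[B\"ar92]{Bar92} C.~B\"ar, \emph{Lower eigenvalue estimates for Dirac operators}, Math. Ann. 293 (1992), 39--46.

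\bibitem[B\"ar97]{Bar97} C.~B\"ar, \emph{On nodal sets for Dirac and Laplace operators}, Comm. Math. Phys. 188 (1997), 709--721.

\bibitem[BJRW88]{BJRW} J.~Bolton, G.~R.~Jensen, M.~Rigoli and L.~M.~Woodward, \emph{On conformal minimal immersions of $S^2$ into $\mathbb{C}P^n$}, Math. Ann. 279 (1988), 599--620.

\bibitem[BK79]{BK} H.~Brezis and T.~Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem[CFKS87]{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon, \emph{Schr\"odinger Operators}, Springer, 1987.

\bibitem[EW83]{EW} J.~Eells and J.~C.~Wood, \emph{Harmonic maps from surfaces to complex projective spaces}, Adv. Math. 49 (1983), 217--263.

\bibitem[ESI08]{EI} A.~El~Soufi and S.~Ilias, \emph{Laplacian eigenvalue functionals and metric deformations on compact manifolds}, J. Geom. Phys. 58 (2008), 89--104.

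\bibitem[FGL21]{FGL} R.~L.~Frank, D.~Gontier and M.~Lewin, \emph{Optimizers for the finite-rank Lieb--Thirring inequality}, arXiv:2109.05984.

\bibitem[Her70]{Her} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.

\bibitem[Hit74]{Hit} N.~Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974), 1--55.

\bibitem[HPP25]{HPP} E.~Humbert, R.~Petrides and B.~Premoselli, \emph{Extremising eigenvalues of the GJMS operators in a fixed conformal class}, arXiv:2505.08280.

\bibitem[KMP23]{KMP} M.~Karpukhin, A.~M\'etras and I.~Polterovich, \emph{Dirac eigenvalue optimisation and harmonic maps to complex projective spaces}, arXiv:2308.07875.

\bibitem[LY82]{LY} P.~Li and S.-T.~Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982), 269--291.

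\bibitem[LZ26]{LZ} Z.~Li and X.~Zeng, \emph{Critical optimizers for the finite-rank fractional Lieb--Thirring inequality}, arXiv:2610.41148.

\bibitem[Lio85]{Lions} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part~1}, Rev. Mat. Iberoamericana 1 (1985), 145--201.

\bibitem[Lot86]{Lott} J.~Lott, \emph{Eigenvalue bounds for the Dirac operator}, Pacific J. Math. 125 (1986), 117--126.

\bibitem[Mar26]{Mar} P.~Martynyuk, \emph{Conformally critical metrics and optimal bounds for Dirac eigenvalues on spin surfaces}, arXiv:2604.14840.

\bibitem[Nad96]{Nad} N.~Nadirashvili, \emph{Berger's isoperimetric problem and minimal immersions of surfaces}, Geom. Funct. Anal. 6 (1996), 877--897.

\bibitem[SU81]{SU} J.~Sacks and K.~Uhlenbeck, \emph{The existence of minimal immersions of 2-spheres}, Ann. of Math. 113 (1981), 1--24.

\bibitem[Vin26]{Vin} D.~Vinokurov, \emph{Eigenvalue optimization via a first-variation formula}, arXiv:2606.31869.

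\end{thebibliography}

\end{document}
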